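\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\overline{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Disappearances and returns of the short-living particles in a two-type Bellman--Harris process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A critical two-type Bellman--Harris process starts with $N$ particles of the second type, whose life-length has a regularly varying tail of index $-\beta$, $\beta\in(0,1)$. The first type is short-living, and it dies out and returns many times. We prove a functional limit theorem for the number of its returns over the whole history of the population. The normalization is regularly varying in $N$ with index $d/\beta$. Here $d=2\beta$ for $\beta\le1/2$, whereas for $\beta>1/2$ the exponent $d\in(\beta,1)$ is determined by an equation in gamma functions. In the latter case the limit is a local time of the rough square-root process, carried by the measure-theoretic boundary of its zero set. We show that this boundary has Hausdorff dimension $d$ almost surely, in every open interval that it meets. The same holds for the variance process of the rough Heston model.
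\end{abstract}

\section{Introduction}

This paper continues the study of the critical two-type Bellman--Harris process $(Z_1(t),Z_2(t))$, $t\ge0$, with long-living particles, undertaken by Vatutin and Topchii \cite{VT} and by Vatutin, Iksanov and Topchii \cite{VIT}. These works describe the population at one distant moment, and a central question in both is whether the short-living particles are present at that moment. We investigate the whole set of moments at which they are present.

We first recall the model. A particle of type $i\in\{1,2\}$ lives for a random time with distribution function $G_i$. At death it is replaced by a random collection of particles, of which $m_{ij}$ on average have type $j$. All life-lengths and offspring vectors are independent, and $Z_j(t)$ is the number of type $j$ particles alive at time $t$. The process is indecomposable and critical, that is,
\[
m_{12}m_{21}>0,\qquad m_{11}<1,\qquad m_{22}+\frac{m_{12}m_{21}}{1-m_{11}}=1 .
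\]
The \emph{cluster} of a second type particle consists of its first type children, their first type children, and so on. Its \emph{successors} are the second type children of the particle itself and of the members of its cluster. The number $\eta$ of successors has mean one. Put $\sigma^2:=\E\eta(\eta-1)$ and $\G(t):=1-G_2(t)$.

\medskip
\noindent\textbf{Hypothesis A.} \textit{The offspring numbers have finite second moments, and $\sigma^2>0$. The functions $G_1$, $G_2$ are continuous and vanish at zero, $1-G_1(t)=O(t^{-2})$, the tail $\G$ is regularly varying at infinity with index $-\beta$, $\beta\in(0,1)$, and}
\begin{equation}\label{local}
G_2(t+1)-G_2(t)\le C\,\G(t)/t,\qquad t\ge1 .
\end{equation}

The clusters are subcritical, so $\sigma^2<\infty$. Compared with \cite{VIT}, we add the continuity of $G_i$, exclude $\beta=1$, and require \eqref{local} for all $\beta$ rather than for $\beta\le1/2$ only. The letters $c,C$ denote positive constants which may change from line to line, and $|B|$ is the Lebesgue measure of $B$.

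As in \cite{VIT}, let $(Z_1(0),Z_2(0))=(0,N)$ and $N\to\infty$. We call the connected components of $\{t:Z_1(t)>0\}$ \emph{episodes}. Our main object is
\[
D(t):=\#\{s\le t:\ Z_1(s-)=0<Z_1(s)\},\qquad 0\le t\le\infty,
\]
the number of episodes begun by time $t$.

In \cite{VT} the probability of observing the first type was shown to be negligible in comparison with the survival probability, and a Yaglom-type theorem was proved. In \cite{VIT} the time axis was divided into early, intermediate and final stages, according as $N\G(t)$ is large, of order one or small, and limit distributions of $(Z_1(t),Z_2(t))$ were found within these stages. For $\beta>1/2$ the intermediate limit is described there by a quadratic Volterra equation. Equations of this kind also govern the rough square-root process, which arises as a limit of heavy-tailed Hawkes processes \cite{JaR,JuR} and is the variance in the rough Heston model \cite{ER}; see \cite{AJ,ALP,Zi} for its theory. Recently Bourdon and Jeannin \cite{BJ} and Friesen, Gerhold and Wiedermann \cite{FGW} proved that this process vanishes at a fixed time with positive probability. For the equation without mean reversion the probability is computed in \cite{FGW}.

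These results do not determine the order of $D$. Indeed, $D$ counts transitions between the values $0$ and $1$, which are invisible after scaling. We show that all but a negligible fraction of the episodes occur at the intermediate stage, we find their limiting distribution in time, and for $\beta>1/2$ we identify the fractal set on which they concentrate.

The closest analogues are the theorems on the boundary of super-Brownian motion due to Mueller, Mytnik and Perkins \cite{MMP}, Mytnik and Perkins \cite{MP} and Hong, Mytnik and Perkins \cite{HMP}, and the boundary local times of Hughes \cite{Hu} and Hong \cite{Ho}. From these works we take the notion of a boundary local time and the idea that its exponent comes from linearizing the equation for the hitting probability. Our equation is nonlocal, and the proofs rest instead on renewal theory and on martingales in the time variable.

The paper is organized as follows. The main results are stated in Section~\ref{S2}, and Section~\ref{S3} collects auxiliary facts. The proofs are given in Section~\ref{S4} (the zero set of the limit process), Section~\ref{S5} (a single family) and Section~\ref{S6} (a large number of particles).

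\section{Main results}\label{S2}

\subsection{The exponents and the limit process}

For $p\in(0,1)$ set
\begin{equation}\label{gamma}
\gamma(p):=\int_0^1\big((1-w)^{-p}-1\big)\beta w^{-1-\beta}\dd w-1
=-\frac{\Gamma(1-\beta)\Gamma(1-p)}{\Gamma(1-\beta-p)} .
\end{equation}
This function is continuous and strictly increasing, with $\gamma(1-\beta)=0$ and $\gamma(1-)=\infty$. Define $g$, $\kappa$ and $d$ by
\begin{equation}\label{exps}
g:=\max(\gamma(\beta),0),\qquad \gamma(\kappa)=2g,\qquad d:=1+\beta-\kappa .
\end{equation}
If $\beta\le1/2$, then $g=0$, $\kappa=1-\beta$ and $d=2\beta$. If $\beta>1/2$, then $g>0$, $d\in(\beta,1)$, and $\kappa$ is the unique root in $(\beta,1)$ of
\[
\frac{\Gamma(1-\kappa)}{\Gamma(1-\beta-\kappa)}=\frac{2\,\Gamma(1-\beta)}{\Gamma(1-2\beta)} .
\]

Let $K(t):=t^{\beta-1}/(\Gamma(\beta)\Gamma(1-\beta))$. Let $\nu_0$ be either $\delta_0$ or the measure $(vy^{-\beta}+\vartheta)\dd y$ on $(0,\infty)$, where $v,\vartheta\ge0$ and $v+\vartheta>0$. Denote by $X$ the continuous non-decreasing weak solution of
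\begin{equation}\label{SVE}
X(t)=\int_0^tK(t-s)\big(\nu_0[0,s]+M(s)\big)\dd s,\qquad \langle M\rangle=2X,
\end{equation}
where $M$ is a continuous local martingale with $M(0)=0$. The underlying filtration $(\cF_t)$ satisfies the usual conditions. For $\beta>1/2$ the derivative $V=X'$ exists, is continuous on $(0,\infty)$ and is the rough square-root process:
\begin{equation}\label{V}
V(t)=K*\nu_0(t)+\int_0^tK(t-s)\,\dd M(s),\qquad \dd\langle M\rangle(s)=2V(s)\dd s .
\end{equation}

For $r>0$ introduce the measure
\begin{equation}\label{nu}
\nu_r(\dd y):=1_{\{y>r\}}\Big(\nu_0(\dd y)+\int_0^r\beta(y-z)^{-1-\beta}\dd X(z)\,\dd y\Big).
\end{equation}
It will describe the death times of the particles alive at time $r$. For $0\le r<s$ put
\[
H_p(r,s):=\int_{[r,s)}(s-y)^{-p}\nu_r(\dd y),\qquad
\Phi(r,s):=H_\kappa(r,s)\,e^{-gH_\beta(r,s)} .
\]
Finally, let $s_n$ be the largest multiple of $2^{-n}$ which is smaller than $s$, and set
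\begin{equation}\label{Ln}
L_n(t):=\int_0^t\Phi(s_n,s)\,\dd s,\qquad L(t):=\lim_{n\to\infty}L_n(t).
\end{equation}
The existence of this limit in probability is a part of the theorems below. Thus $L$ is a functional of $X$. We identify non-decreasing functions with the measures they generate.

\subsection{The number of episodes}

Let $T=T_N$ be the smallest solution of $N\G(T)=\sigma^2/2$. Put
\[
a_N:=\frac{2N^2}{\sigma^2}=\frac N{\G(T)},\qquad b_N:=(1-\kappa)N\,\E_2D(T),\qquad
c_1:=\frac{m_{21}}{1-m_{11}}\int_0^\infty t\,\dd G_1(t),
\]
where $\E_2$ refers to the process started by one second type particle.

\begin{theorem}\label{T1}
Suppose that Hypothesis \textbf{A} holds, and let $\nu_0=\delta_0$. Then $b_N$ is regularly varying with index $d/\beta$, the limit \eqref{Ln} exists and is continuous, $0<L(\infty)<\infty$ almost surely, and
\begin{equation}\label{main}
\Big(\frac1{c_1a_N}\int_0^{Tt}Z_1(s)\dd s,\ \frac{D(Tt)}{b_N}\Big)\ \Rightarrow\ (X(t),L(t))
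\end{equation}
in the Skorokhod space over the closed half-line $0\le t\le\infty$. For $t<\infty$,
\[
\lim_{N\to\infty}\frac{\E D(Tt)}{b_N}=\E L(t)=\int_0^ts^{-\kappa}e^{-gs^{-\beta}}\dd s .
\]
Moreover, put $O_N(t):=|\{s\le t:Z_1(Ts)=0\}|$, $t<\infty$.

\noindent{\rm(i)} If $\beta\le1/2$, then $L=\pi X/\sin\pi\beta$, the variable $L(\infty)$ is stable with index $1/2$, and $O_N(t)\to t$ in probability.

\noindent{\rm(ii)} If $\beta>1/2$, then $L$ is the singular measure described in Theorem~\ref{T2}, and $O_N(t)\Rightarrow|\{s\le t:V(s)=0\}|$ jointly with \eqref{main}.
\end{theorem}

In particular, the total number of episodes in the history of the population, divided by $b_N=N^{d/\beta+o(1)}$, has a positive and finite limit in distribution.

\subsection{The zero set of the limit process}

Let $\beta>1/2$ and $\cZ:=\{t>0:V(t)=0\}$. The set $\cZ$ is nowhere dense and so coincides with its topological boundary in $(0,\infty)$. The appropriate notion is the \emph{measure-theoretic boundary} $\partial^*\cZ$. It consists of the points $t>0$ at which both $\cZ$ and its complement have positive upper Lebesgue density.

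\begin{theorem}\label{T2}
Let $\beta\in(1/2,1)$ and let $\nu_0$ be any of the measures allowed in \eqref{SVE}. Then the limit \eqref{Ln} exists, and the following holds almost surely.

\noindent{\rm(i)} $L$ is locally H\"older continuous of every order smaller than $d$, and it is carried by $\partial^*\cZ$.

\noindent{\rm(ii)} $\cZ$ is nowhere dense. For every open interval $J\subset(0,\infty)$, the conditions $\partial^*\cZ\cap J\ne\emptyset$, $|\cZ\cap J|>0$ and $L(J)>0$ are equivalent, and they imply
\[
\dim_H(\partial^*\cZ\cap J)=d .
\]
\end{theorem}

\begin{corollary}\label{C3}
Let $\beta\in(1/2,1)$, let $B$ be a Brownian motion, and let
\[
V(t)=V_0+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}\Big((\vartheta-\lambda V(s))\dd s+\varsigma\sqrt{V(s)}\,\dd B(s)\Big)
\]
be the rough Heston variance process, with $V_0,\varsigma>0$ and $\vartheta,\lambda\ge0$. Then, almost surely, $\dim_H(\partial^*\cZ\cap J)=d$ for every open interval $J$ with $|\cZ\cap J|>0$.
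\end{corollary}

\subsection{Summary of the results obtained}

The table gives the exponent $d$ and the growth exponent $d/\beta$ of the number of episodes, rounded to two decimals.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\beta$ & $\le1/2$ & $0.6$ & $2/3$ & $0.75$ & $0.9$\\ \hline
$d$ & $2\beta$ & $0.88$ & $0.86$ & $0.87$ & $0.94$\\ \hline
$d/\beta$ & $2$ & $1.47$ & $1.29$ & $1.16$ & $1.04$\\ \hline
\end{tabular}
\end{center}

The transition at $\beta=1/2$ can be explained as follows. A particle starts an episode only if none of the side branches of its ancestral line has a first type particle at that moment. A generation at distance $t$ violates this requirement with probability $(2g+o(1))\G(t)$, and the number of generations at distances between $t$ and $2t$ is of order $1/\G(t)$. If $g=0$, the requirement does not affect the exponent, and episodes follow the occupation measure $X$. If $g>0$, every scale costs a constant factor. This changes the exponent, and $L$ becomes singular with respect to $X$.

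\section{Auxiliary results}\label{S3}

\subsection{The embedded process}

Measure time from the death of a second type particle. Its cluster is present exactly on an interval $[0,\zeta)$, with $\zeta=0$ if the cluster is empty. Its successors are born at times $\theta_1,\dots,\theta_\eta\in[0,\zeta]$ and die at times $\xi_k=\theta_k+\tau_k$. The $\tau_k$ have law $G_2$ and are independent of each other and of $(\zeta,\eta,(\theta_k))$. The set $\{t:Z_1(t)>0\}$ is the union of the intervals of presence of all clusters, and there are almost surely finitely many of them. Since $G_2$ is continuous, the death of a second type particle almost surely coincides neither with another such death nor with the end of another cluster.

Introduce the probability measures $\Theta:=\E\sum_k\delta_{\theta_k}$ and $F:=\E\sum_k\delta_{\xi_k}=\Theta*G_2$. Summation over the generations of a cluster gives
\begin{equation}\label{zeta}
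\P(\zeta>t)+\Theta(t,\infty)\le C\sum_{k\ge1}m_{11}^{k-1}k\,(1-G_1(t/k))=O(t^{-2}).
\end{equation}
Together with \eqref{local} and the Cauchy--Schwarz inequality this yields
\begin{equation}\label{F}
\overline F(t):=F(t,\infty)\sim\G(t),\qquad F(t,t+1]\le C\G(t)/t,\qquad \E[\eta;\zeta>t]=O(1/t).
\end{equation}
For the renewal measure $U:=\sum_{k\ge0}F^{*k}$ we have, by \cite[Section 8.6]{BGT},
\begin{equation}\label{ren}
U_N(\dd x):=\G(T)U(T\dd x)\to K(x)\dd x\quad\text{vaguely on }[0,\infty).
\end{equation}
In particular, the mean number of second type deaths by time $Tt$ is $O(N^2)$.

We explore the second type particles in the order of their deaths. At the start we know the death times of the $N$ initial particles. When a particle dies, we reveal its cluster and the birth and death times of its successors. A revealed second type particle which has not died yet is called \emph{pending}. At each step of the exploration, the families founded at the deaths of the pending particles are independent and identically distributed, up to time shifts. The number $S_k$ of pending particles after $k$ steps is a centered random walk with variance $\sigma^2$, started at $N$ and stopped at zero. Let $\cG_r$ be the information revealed by time $Tr$.

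\subsection{The limit equation}

We use the following results of Abi Jaber \cite[Section 2]{AJ}. Equation \eqref{SVE} has a weak solution, which is unique in law. (For $\nu_0=\delta_0$, existence follows from the existence and stability theorems there, on approximating $\delta_0$ by bounded densities.) If $f\ge0$ is continuous with compact support in $[0,\infty)$, then
\begin{equation}\label{Ric}
w(x)=\int_0^\infty K(z)\,(f-w^2)(x+z)\,\dd z
\end{equation}
has a continuous non-negative solution vanishing to the right of the support of $f$, and
\begin{equation}\label{Lap}
\E\exp\Big(-\int f\dd X\Big)=\exp\Big(-\int w\,\dd\nu_0\Big).
\end{equation}
For $\beta>1/2$, $X$ has a density satisfying \eqref{V}.

It follows from \eqref{Lap} that the mean of $X$ has density $K*\nu_0$, so each $\nu_r$ is almost surely finite on bounded sets. For $\beta>1/2$, the Burkholder--Davis--Gundy inequality and induction on $p=1,2,4,\dots$ give $\|V(t)\|_p\le C_pt^{\beta-1}$ on bounded intervals. Kolmogorov's criterion then provides the version of $V$ continuous on $(0,\infty)$.

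The convolution of $K$ with $t^{-\beta}$ equals one. Hence
\begin{equation}\label{inv}
\int_0^t(t-z)^{-\beta}\dd X(z)=\nu_0[0,t]+M(t)
\end{equation}
for almost all $t$, and for all $t>0$ if $\beta>1/2$.

\begin{lemma}\label{Ltotal}
If $\nu_0=\delta_0$, then $X(\infty)$ is distributed as the first zero of $1+\sqrt2B$, where $B$ is a standard Brownian motion.
\end{lemma}

\proof By \eqref{inv}, $1+M$ is a non-negative local martingale. It therefore converges, is absorbed at zero, and has $\langle M\rangle(\infty)=2X(\infty)<\infty$. The Ces\`aro means of the left-hand side of \eqref{inv} then tend to zero, so $1+M(\infty)=0$. It remains to write $M$ as a time-changed Brownian motion. \qed

We will also use the operator
\[
\cA\varphi(y):=\int_0^\infty(\varphi(y+w)-\varphi(y))\beta w^{-1-\beta}\dd w .
\]
For smooth $\varphi$ with compact support, $\cA\varphi(y)=\int_0^\infty\varphi'(y+w)w^{-\beta}\dd w$.

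\section{Proofs for the zero set}\label{S4}

In this section $\beta>1/2$, so that $g=\gamma(\beta)>0$.

\subsection{Preliminary estimates and a family of martingales}

We first check that $\cZ$ is nowhere dense. If $V=0$ on $(t_1,t_2)$, then $M$ is constant there, and the right-hand side of \eqref{inv} is non-decreasing. The left-hand side is strictly decreasing unless $V=0$ on $(0,t_2)$. In the latter case $M=0$ on $(0,t_2)$, and \eqref{inv} contradicts $\nu_0[0,t]>0$.

Put
\[
Y(r,x):=x^{-\beta}\nu_r[r,r+x]>0,\qquad \Upsilon(r,s):=\int_0^rV(z)(s-z)^{-2\beta}\dd z .
\]
The measure $\nu_r$ either has a non-increasing density on $(r,\infty)$ or equals $\delta_0$. Therefore
\begin{equation}\label{comp}
Y(r,x)\le x^{p-\beta}H_p(r,r+x)\le\frac{Y(r,x)}{1-p},\qquad
\frac12\le\frac{Y(r,x')}{Y(r,x)}\le2\quad(x\le x'\le2x).
\end{equation}
Since $ue^{-u}$ is bounded, this gives the deterministic estimate
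\begin{equation}\label{det}
\Phi(r,s)\le C(s-r)^{\beta-\kappa}=C(s-r)^{d-1}.
\end{equation}

For $s>0$ and $\delta\downarrow0$, definition \eqref{nu} shows that
\begin{align}
Y(s,\delta)&=\delta^{-\beta}\int_0^sV(s-z)\big(z^{-\beta}-(z+\delta)^{-\beta}\big)\dd z+O(\delta^{1-\beta})\notag\\
&=\int_0^s\omega(z/\delta)\,V(s-z)z^{-2\beta}\dd z+O(\delta^{1-\beta}),\label{Yrep}
\end{align}
where $\omega(u)$ lies between two constant multiples of $\min(u^\beta,u^{\beta-1})$. In particular, $Y(s,\delta)\to\infty$ if $V(s)>0$. We also have
\begin{equation}\label{aver}
\frac1\delta\int_\delta^{2\delta}H_\beta(s-x,s)\dd x\le CY(s,\delta)+O(\delta^{1-\beta}).
\end{equation}
Indeed, $\nu_{s-x}[s-x,s]=\int_x^sV(s-z)((z-x)^{-\beta}-z^{-\beta})\dd z+O(x)$. The average of $((z-x)^{-\beta}-z^{-\beta})1_{\{z>x\}}$ over $x\in[\delta,2\delta]$ is at most $C(z^{-\beta}-(z+\delta)^{-\beta})$, and \eqref{comp} applies.

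\begin{lemma}\label{LIto}
Fix $s>0$ and write $x=s-r$. For $p\in(0,1)$ and $r\in[0,s)$,
\begin{equation}\label{dH}
\dd_rH_p(r,s)=x^{-p}\dd M(r)+\gamma(p)x^{-p-\beta}V(r)\dd r .
\end{equation}
If $a>0$ and $p(a)$ is defined by $\gamma(p(a))=2a$, then
\[
\Phi_a(r,s):=H_{p(a)}(r,s)\exp\big(-aH_\beta(r,s)-a(a-g)\Upsilon(r,s)\big)
\]
is a positive local martingale in $r\in[0,s)$. The process $\Phi=\Phi_g$ is a martingale.
\end{lemma}

\proof Let $\varphi$ be smooth with compact support in $[0,\infty)$. Integration by parts in \eqref{nu}, combined with \eqref{inv}, gives
\[
\int\varphi\,\dd\nu_r=\int_{(r,\infty)}\varphi\,\dd\nu_0+\varphi(r)\big(\nu_0[0,r]+M(r)\big)
+\int_0^rV(z)\int_r^\infty\frac{\varphi'(y)\dd y}{(y-z)^{\beta}}\,\dd z .
\]
By Fubini's theorem and \eqref{inv}, the last term equals
$\int_0^rV\cA\varphi\,\dd z-\int_0^r\varphi'(y)(\nu_0[0,y]+M(y))\dd y$. Hence
\[
\int\varphi\,\dd\nu_r=\int\varphi\,\dd\nu_0+\int_0^r\varphi\,\dd M+\int_0^rV\cA\varphi\,\dd z .
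\]
For $r<s'$ this identity is also immediate from \eqref{nu} when $\varphi$ is integrable and vanishes on $[0,s']$. For any $s'<s$, the function $\varphi(y)=(s-y)^{-p}1_{\{y<s\}}$ is a sum of functions of these two kinds. By \eqref{gamma} it satisfies $\cA\varphi(r)=\gamma(p)x^{-p-\beta}$. This proves \eqref{dH}.

By It\^o's formula, the exponential factor $\mathcal E$ in $\Phi_a$ satisfies $\dd\mathcal E=-ax^{-\beta}\mathcal E\,\dd M$. The drift of $H_p\mathcal E$ is thus $(\gamma(p)-2a)x^{-p-\beta}V\mathcal E\,\dd r$, which vanishes for $p=p(a)$. The last assertion follows from \eqref{det}. \qed

The next lemma is a conditional form of the formula for the atom found in \cite{FGW}. We include a proof because we need the accompanying path property.

\begin{lemma}\label{Latom}
For fixed $s>0$ and $r<s$ we have $\P(V(s)=0\,|\,\cF_r)=e^{-gH_\beta(r,s)}$. Moreover, $\lim_{\delta\downarrow0}Y(s,\delta)=0$ almost surely on $\{V(s)=0\}$.
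\end{lemma}

\proof By \eqref{dH}, $H_\beta-g\Upsilon$ is a local martingale with quadratic variation $2\Upsilon$, and $e^{-gH_\beta}$ is a bounded martingale. Let $r\uparrow s$.

On $\{\Upsilon(s,s)<\infty\}$ the process $H_\beta$ converges, and $V(s)=0$ because $2\beta>1$. Dominated convergence in \eqref{Yrep} gives $Y(s,\delta)\to0$. By \eqref{aver}, the limit of $H_\beta$ is zero.

On $\{\Upsilon(s,s)=\infty\}$ we have $H_\beta\sim g\Upsilon\to\infty$. Since $\gamma(1-\beta)=0$, the process $H_{1-\beta}$ is a positive local martingale. By \eqref{dH} and \eqref{V} it converges to $\Gamma(\beta)\Gamma(1-\beta)V(s)$. By \eqref{comp}, its stochastic logarithm has quadratic variation
\[
\int_0^s\frac{2x^{2\beta-2}V(r)}{H_{1-\beta}^2(r,s)}\dd r\le C\int_0^s\frac{\dd_r\Upsilon(r,s)}{H_\beta^2(r,s)}<\infty .
\]
Hence $V(s)>0$ on this event. Thus $e^{-gH_\beta(r,s)}\to1_{\{V(s)=0\}}$ almost surely, and both claims follow. \qed

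\subsection{The local time}

\begin{lemma}\label{LL}
The limit \eqref{Ln} exists and has an adapted version which is locally H\"older of every order smaller than $d$. If $r$ is a dyadic rational and $I\subset(r,\infty)$ is a bounded interval, then
\begin{equation}\label{condL}
\E[L(I)|\cF_r]=\int_I\Phi(r,s)\dd s .
\end{equation}
For dyadic rational $r,\delta$ and $k\ge1$,
\begin{equation}\label{momL}
\E\big[L(r,r+\delta]^k\,\big|\,\cF_r\big]\le k!\,(C\delta^d)^k .
\end{equation}
\end{lemma}

\proof Let $r$ and $\delta$ be multiples of $2^{-n}$. Then $L_n(r,r+\delta]=\sum_j\Delta_j$, where $\Delta_j=L_n(t_j,t_{j+1}]$ is $\cF_{t_j}$-measurable and $t_j=r+j2^{-n}$. By Lemma~\ref{LIto} and \eqref{det},
\[
\E\Big[\sum_{i\ge j}\Delta_i\,\Big|\,\cF_{t_j}\Big]=\int_{t_j}^{r+\delta}\Phi(t_j,s)\dd s\le C\delta^d .
\]
Use $(\sum_j\Delta_j)^k\le k!\sum_{j_1\le\dots\le j_k}\Delta_{j_1}\cdots\Delta_{j_k}$ and condition successively. This proves \eqref{momL} for $L_n$.

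For $n'>n$, the increments of $L_{n'}-L_n$ over the dyadic intervals of length $2^{-n}$ are martingale differences. Therefore $\E(L_{n'}(t)-L_n(t))^2\le Ct2^{n(1-2d)}$ when $t$ is a multiple of $2^{-n}$. Since $d>1/2$, the sequence $L_n(t)$ converges in mean square for dyadic $t$. Relations \eqref{condL} and \eqref{momL} pass to the limit for dyadic endpoints. Kolmogorov's criterion gives the H\"older extension to all $t$, and monotonicity extends the convergence and \eqref{condL}. \qed

\begin{lemma}\label{Ltyp}
Almost surely, for $L$-almost all $s$,
\begin{equation}\label{typ}
\liminf_{\delta\downarrow0}Y(s,\delta)<\infty\qquad\text{and}\qquad\limsup_{\delta\downarrow0}Y(s,\delta)>0 .
\end{equation}
\end{lemma}

\proof Fix $a>0$ and a compact interval $I\subset(0,\infty)$. Put $R(r,s):=\sup_{r'\le r}\Phi_a(r',s)/\Phi(r',s)$. By \eqref{condL} and optional stopping,
\[
\E\int_I1_{\{R(s_n,s)>\lambda\}}\dd L(s)=\int_I\E\big[\Phi(s_n,s);R(s_n,s)>\lambda\big]\dd s\le\frac1\lambda\int_I\Phi_a(0,s)\dd s .
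\]
Let $n\to\infty$ and then $\lambda\to\infty$. We find that, for $L$-almost all $s$, the ratio $\Phi_a(r,s)/\Phi(r,s)$ is bounded in $r<s$. By \eqref{comp}, this means that
\[
(p(a)-\kappa)\log(1/x)-(a-g)\big(H_\beta(s-x,s)+a\Upsilon(s-x,s)\big)
\]
is bounded from above. The choices $a=g/2$ and $a=2g$ give, for all small $x$,
\begin{equation}\label{clock}
\Upsilon(s-x,s)\le C\log(1/x),\qquad H_\beta(s-x,s)+\Upsilon(s-x,s)\ge c\log(1/x).
\end{equation}

By \eqref{Yrep} and the first inequality in \eqref{clock}, as $\ve\downarrow0$,
\begin{align*}
\int_\ve^1Y(s,\delta)\frac{\dd\delta}\delta&\le C\int_0^s\min\big(1,(z/\ve)^\beta\big)V(s-z)z^{-2\beta}\dd z+O(1)\\
&=C\int_0^1\Upsilon(s-\ve u^{1/\beta},s)\dd u+O(1)=O(\log(1/\ve)).
\end{align*}
This proves the first relation in \eqref{typ}. Suppose next that $Y(s,\delta)\to0$. Then \eqref{Yrep} gives $\Upsilon(s-\delta,s)-\Upsilon(s-2\delta,s)\to0$, whence $\Upsilon(s-x,s)=o(\log(1/x))$. By \eqref{aver}, $H_\beta(s-x,s)\to0$ along a sequence $x\downarrow0$. This contradicts the second inequality in \eqref{clock}. \qed

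\subsection{Proof of Theorem \ref{T2}}

\noindent\textsc{Step 1. $L$ is carried by $\partial^*\cZ$.} The measure $L$ is the image of the Lebesgue measure on $[0,L(\infty))$ under $u\mapsto\tau_u:=\inf\{t:L(t)>u\}$. By Lemma~\ref{Ltyp} and Fubini's theorem, it suffices to show the following: if $\tau>0$ is a stopping time, then $\tau\in\partial^*\cZ$ almost surely on the event that $\tau<\infty$ and \eqref{typ} holds at $s=\tau$.

On this event choose $\cF_\tau$-measurable $\delta_j\downarrow0$ such that $\sup_jY(\tau,\delta_j)<\infty$. Put $\rho_j:=|\cZ\cap(\tau+\delta_j,\tau+2\delta_j)|/\delta_j$. Lemma~\ref{Latom}, optional stopping and \eqref{comp} give
\[
e^{-CY(\tau,\delta_j)}\le\E[\rho_j|\cF_\tau]\le e^{-cY(\tau,\delta_j)} .
\]
By the reverse Fatou lemma, $\E[\limsup_j\rho_j|\cF_\tau]>0$. But $\limsup_j\rho_j$ is measurable with respect to $\cF_{\tau+}=\cF_\tau$, so it is positive. Thus $\cZ$ has positive upper density at $\tau$. For the complement, choose $\delta_j$ with $\inf_jY(\tau,\delta_j)>0$ and apply the same argument to $1-\rho_j$. Together with Lemma~\ref{LL} this proves (i).

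\medskip
\noindent\textsc{Step 2. $\dim_H\partial^*\cZ\le d$.} Let $\delta=2^{-n}$, $r\in\delta\mathbb Z_+$ and $I=[r+\delta,r+4\delta]$. Call $I$ \emph{$\ve$-mixed} if $|I\cap\cZ|\ge\ve\delta$ and $|I\setminus\cZ|\ge\ve\delta$. The proportion of $\cZ$ in $(s-x,s+x)$ is continuous in $x$. For $s\in\partial^*\cZ$ it therefore has a limit point in $(0,1)$ as $x\downarrow0$. Consequently, for some rational $\ve>0$, the point $s$ belongs to $\ve$-mixed intervals for infinitely many $n$.

Write $Q(s)=gH_\beta(r,s)$. By \eqref{comp}, $cY(r,\delta)\le Q\le CY(r,\delta)$ on $I$. By Lemma~\ref{Latom} and Markov's inequality,
\[
\P(I\text{ is $\ve$-mixed}\,|\,\cF_r)\le\frac1{\ve\delta}\min\Big(\int_Ie^{-Q},\int_IQ\Big)
\le\frac C{\ve\delta}\int_IQe^{-Q}\le\frac{C\,\E[L(I)|\cF_r]}{\ve\delta^{d}} .
\]
For the second inequality, consider the cases $Y(r,\delta)\ge1$ and $Y(r,\delta)<1$ separately. The third follows from \eqref{comp} and \eqref{condL}. Hence the mean number of $\ve$-mixed intervals of level $n$ in $[0,t]$ is at most $C\ve^{-1}2^{nd}\,\E L(t)$. For every $d'>d$, the sum of $|I|^{d'}$ over such intervals of all levels is therefore almost surely finite. This proves the claim.

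\medskip
\noindent\textsc{Step 3. $L(J)>0$ whenever $|\cZ\cap J|>0$.} It is enough to treat a fixed $J$ with rational endpoints. Call an interval $(r,r+\delta]$ with dyadic endpoints \emph{favourable} if $1\le Y(r,\delta)\le2$. This event belongs to $\cF_r$. On it, \eqref{comp} and \eqref{condL} give $\E[L(r,r+\delta]|\cF_r]\ge c\delta^d$. By \eqref{momL} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{PZ}
\P(L(r,r+\delta]>0\,|\,\cF_r)\ge c_0>0 .
\end{equation}

By Lemma~\ref{Latom} and Fubini's theorem, $Y(s,\delta)\to0$ for almost all $s\in\cZ$. Take such an $s$ and a small dyadic $\delta_0$ with $Y(s,\delta_0)<1$. The function $Y(\cdot,\delta_0)$ is continuous on $(0,\infty)$, and $\cZ$ is nowhere dense. So there are dyadic $r$ arbitrarily close to $s$ with $V(r)>0$ and $Y(r,\delta_0)<1$. As $Y(r,0+)=\infty$, \eqref{comp} shows that $(r,r+2^{-j}\delta_0]$ is favourable for some $j$.

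Let $\mathcal B(k,\ve,n)$ be the event that $J$ contains $k$ favourable intervals of length at most $\ve$, with endpoints in $2^{-n}\mathbb Z$ and with left endpoints more than $\ve$ apart. We have shown that, on $\{|\cZ\cap J|>0\}$, for each $k$ and all small $\ve$ this event occurs for all large $n$. Now scan $2^{-n}\mathbb Z$ from left to right. Whenever a favourable subinterval of $J$ of length at most $\ve$, with endpoints on this grid, begins, select the shortest one and resume from its right endpoint. The selection is adapted, and on $\mathcal B(k,\ve,n)$ it produces at least $k$ intervals. By \eqref{PZ},
\[
\P\big(\mathcal B(k,\ve,n),\,L(J)=0\big)\le(1-c_0)^k .
\]
Let $n\to\infty$, $\ve\to0$ and $k\to\infty$, in this order, to obtain the claim.

\medskip
If $\partial^*\cZ$ meets $J$, then $|\cZ\cap J|>0$ by definition. Steps 3 and 1 give the other two implications in (ii). By the H\"older continuity, $L$ vanishes on every set of dimension smaller than $d$. So $L(J)>0$ implies $\dim_H(\partial^*\cZ\cap J)\ge d$, and Step 2 completes the proof of Theorem~\ref{T2}.

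\subsection{Proof of Corollary \ref{C3}}

If $\lambda=0$, a constant multiple of $V$ solves \eqref{V} with an absolutely continuous $\nu_0$ of the allowed form, because $K*y^{-\beta}=1$. If $\lambda>0$, the stochastic exponential of $(\lambda/\varsigma)\int\sqrt V\dd B$ is a martingale by \cite[Lemma 7.3]{ALP}. By Girsanov's theorem and uniqueness in law, on every bounded time interval the law of $V$ is equivalent to its law for $\lambda=0$. Theorem~\ref{T2}(ii) now applies.

\section{Proofs for a single family}\label{S5}

Throughout the rest of the paper Hypothesis \textbf{A} holds. Consider the family founded by a second type particle which dies at time zero. Let $q(t)$ be the probability that this family contains a first type particle at time $t$, with $q(t)=0$ for $t<0$. Let $\fm(I)$ be the mean number of its episodes which begin in $I$. Clearly $\fm\le U$ and $\fm\{0\}=\P(\zeta>0)>0$.

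The family is finite, and the endpoints of its clusters have no atoms in $(0,\infty)$. Hence $q$ is continuous on $[0,\infty)$ and tends to zero. It satisfies
\begin{equation}\label{eqq}
1-q(t)=\E\Big[1_{\{\zeta\le t\}}\prod_{k\le\eta}(1-q(t-\xi_k))\Big].
\end{equation}

\begin{lemma}\label{Lq}
As $t\to\infty$, $q(t)/\G(t)\to2g/\sigma^2$. The same holds for $q_2:=G_2*q$.
\end{lemma}

\proof For $p\in(0,1)$ choose a positive $\chi\in C^1[0,\infty)$ with $\chi(t)\sim t^{\beta-p}\G(t)$ and $t\chi'(t)/\chi(t)\to-p$; see \cite[Section 1.8]{BGT}. Integration by parts and Karamata's theorem give
\begin{align}
\int_0^{(1-\ve)t}\chi(t-w)F(\dd w)-\chi(t)
&=-\int_0^{(1-\ve)t}\chi'(t-w)\overline F(w)\dd w-\chi(\ve t)\overline F((1-\ve)t)\notag\\
&=(\gamma_\ve(p)+o(1))\G(t)\chi(t),\label{trunc}
\end{align}
where
\[
\gamma_\ve(p):=\int_0^{1-\ve}\big((1-w)^{-p}-1\big)\beta w^{-1-\beta}\dd w-(1-\ve)^{-\beta}\to\gamma(p),\qquad\ve\downarrow0 .
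\]
By the local bound in \eqref{F}, the integral of $\chi(t-w)F(\dd w)$ over $((1-\ve)t,t]$ is at most $C\ve^{1-p}\G(t)\chi(t)$ for large $t$. Therefore
\begin{equation}\label{full}
F*\chi(t)-\chi(t)=(\gamma(p)+o(1))\G(t)\chi(t).
\end{equation}

\emph{Upper bound.} Take $p>\max(\beta,1-\beta)$. If $q/\chi$ is bounded, then $q=o(\G)$, and the upper bound holds. Otherwise there are arbitrarily large \emph{record points} $t$, at which $q/\chi$ attains its maximum over $[0,t]$. At such a point,
\[
q(t-\xi_k)\le x_k:=\min\big(1,q(t)\chi(t-\xi_k)/\chi(t)\big)1_{\{\xi_k\le t\}},
\]
and $x_k/q(t)\to1$ almost surely. The variable $\sum x_k-1+\prod(1-x_k)$ is non-negative. By Fatou's lemma its mean is at least $(\sigma^2/2-o(1))q^2(t)$. Thus \eqref{eqq}, \eqref{zeta} and \eqref{full} imply
\[
q(t)\le O(t^{-2})+q(t)+(\gamma(p)+o(1))\G(t)q(t)-(\sigma^2/2-o(1))q^2(t).
\]
Since $t^{-1}=o(\G(t))$, we obtain $q(t)/\G(t)\le2\gamma(p)/\sigma^2+o(1)$ along record points. For arbitrary $t$, let $t'\le t$ be the last record point. Then $t'\to\infty$ and
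\begin{equation}\label{record}
\frac{q(t)}{\G(t)}\le\frac{q(t')}{\chi(t')}\frac{\chi(t)}{\G(t)}=(1+o(1))\frac{q(t')}{\G(t')}\Big(\frac t{t'}\Big)^{\beta-p}\le\frac{2\gamma(p)}{\sigma^2}+o(1).
\end{equation}
Letting $p\downarrow\max(\beta,1-\beta)$ gives $\limsup q/\G\le2g/\sigma^2$.

\emph{Lower bound.} Only $\beta>1/2$ has to be considered. Since $F$ is non-arithmetic, the support of $U$ is asymptotically dense \cite[Section V.4a]{Fe}. Hence the mean number of clusters present at time $t$ is positive for all $t\ge t_0$, and so is $q(t)$.

Take $p\in(1-\beta,\beta)$. By the upper bound, $q/\chi\to0$. So there are arbitrarily large $t$ at which $q/\chi$ attains its minimum over $[t_0,t]$. For such $t\ge t_0/\ve$,
\[
q(t-\xi_k)\ge x_k:=q(t)\frac{\chi(t-\xi_k)}{\chi(t)}1_{\{\xi_k\le(1-\ve)t\}},\qquad x_k\le C_\ve q(t).
\]
By \eqref{eqq}, \eqref{trunc} and dominated convergence,
\[
q(t)\ge\E\sum_kx_k-\E\sum_{j<k}x_jx_k=q(t)+(\gamma_\ve(p)+o(1))\G(t)q(t)-(\sigma^2/2+o(1))q^2(t).
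\]
Hence $q(t)/\G(t)\ge2\gamma_\ve(p)/\sigma^2+o(1)$ along these points. This extends to all $t$ as in \eqref{record}, with the inequalities reversed. Now let $\ve\downarrow0$ and $p\uparrow\beta$.

Finally, split $q_2(t)=\int_0^tq(t-w)\dd G_2(w)$ at $t/2$. Dominated convergence applies to the part $w\le t/2$, and the other part is $O(\G(t)^2)$ by \eqref{local}. \qed

\begin{lemma}\label{Lm}
The function $t\mapsto\fm[0,t]$ is regularly varying with index $1-\kappa$.
\end{lemma}

\proof An episode of the family begins at a positive time exactly when an episode of one successor's family begins, the founder's cluster has ended, and the families of the other successors contain no first type particles. Consequently, for continuous $\varphi$ with compact support in $(0,\infty)$,
\begin{equation}\label{eqm}
\int(\Pi\varphi-\varphi)\,\dd\fm=0,\qquad\Pi\varphi(x):=\E\sum_{k\le\eta}\varphi(x+\xi_k)I_k(x),
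\end{equation}
where $I_k(x):=1_{\{\zeta\le x+\xi_k\}}\prod_{j\ne k}(1-q_2(x+\xi_k-\theta_j))$.

\emph{The limit equation.} Let $\varphi$ be smooth with compact support in $[c,\infty)$, $c>0$, and put $\varphi_t:=\varphi(\cdot/t)$. We claim that, uniformly in $y\ge0$,
\begin{equation}\label{gen}
(\Pi\varphi_t-\varphi_t)(ty)/\G(t)\to\cA\varphi(y)-2gy^{-\beta}\varphi(y),\qquad t\to\infty .
\end{equation}
If all $I_k$ are replaced by one, the left-hand side becomes $\int_0^\infty\varphi'(y+w)\overline F(tw)\dd w/\G(t)$, which converges uniformly to $\cA\varphi(y)$. The correction is the mean of
\[
\G(t)^{-1}\sum_k\varphi(y+\xi_k/t)(1-I_k(ty)).
\]
By \eqref{F}, the event $\{\zeta>ct/2\}$ contributes $o(1)$. On its complement, Lemma~\ref{Lq} shows that this expression is bounded by $C\eta^2$ and converges almost surely, uniformly in $y$, to $\eta(\eta-1)(2g/\sigma^2)y^{-\beta}\varphi(y)$. This proves \eqref{gen}.

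Choose $\varphi\ge0$ positive on $[1,2]$ and non-increasing on $[1,\infty)$. Then $\varphi_t-\Pi\varphi_t\ge0$ on $[t,\infty)$, and $\cA\varphi<0$ on $[1,2]$. By \eqref{gen}, for large $t$ the function $\varphi_t-\Pi\varphi_t$ is at least $c\G(t)$ on $[t,2t]$ and at least $-C\G(t)$ on $[0,t]$. Now \eqref{eqm} gives $\fm(t,2t]\le C\fm[0,t]$. Hence the measures $\fm(t\,\cdot)/\fm[0,t]$ are vaguely relatively compact on $[0,\infty)$ as $t\to\infty$. Both sides of \eqref{gen} vanish to the right of the support of $\varphi$. Therefore every limit point $\fm_\infty$ satisfies
\begin{equation}\label{limeq}
\int_{[0,\infty)}\big(\cA\varphi(y)-2gy^{-\beta}\varphi(y)\big)\fm_\infty(\dd y)=0,\qquad\varphi\in C_c^\infty(0,\infty).
\end{equation}

\emph{Its solutions.} Put $\rho:=\beta+\kappa-1\in[0,\beta)$. By \eqref{gamma} and \eqref{exps},
\[
\int_0^\infty\big((1+w)^\rho-1\big)\beta w^{-1-\beta}\dd w=\frac{\rho\,\Gamma(1-\beta)\Gamma(\beta-\rho)}{\Gamma(1-\rho)}=\gamma(\kappa)=2g .
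\]
For $v>0$ set $\Lambda(v):=\int_{e^v-1}^\infty(1+w)^\rho\beta w^{-1-\beta}\dd w$. This function is strictly decreasing. It is $O(v^{-\beta})$ at zero and $O(e^{(\kappa-1)v})$ at infinity. Take $\varphi(y)=y^\rho h(\log y)$ with $h\in C_c^\infty(\mathbb R)$. The integrand in \eqref{limeq} is then
\[
y^{\kappa-1}\int_0^\infty h'(\log y+v)\Lambda(v)\dd v\quad(y>0),\qquad\beta\int e^{(\kappa-1)u}h(u)\dd u\quad(y=0).
\]
Let $\varpi$ be the image of $y^{\kappa-1}\fm_\infty(\dd y)$, $y>0$, under the logarithm. The function $\Lambda*\varpi$ is non-negative. It is locally integrable because $\fm_\infty$ is locally finite. Equation \eqref{limeq} says that its distributional derivative is $\beta\fm_\infty\{0\}e^{(\kappa-1)u}$. Since $e^{(\kappa-1)u}$ is not integrable at $-\infty$, non-negativity forces $\fm_\infty\{0\}=0$. So $\Lambda*\varpi$ is constant, and in particular $\sup_u\varpi[u,u+1]<\infty$.

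The Fourier transform of $\Lambda$ has no zeros, because for $\lambda>0$
\[
\int_0^\infty\Lambda(v)\sin\lambda v\,\dd v=\frac1\lambda\int_0^\infty(1-\cos\lambda v)\,|\Lambda'(v)|\,\dd v>0 .
\]
By Wiener's theorem, a bounded continuous function whose convolution with $\Lambda$ is constant is itself constant. Applying this to $h*\varpi$ for all $h$, we see that $\varpi$ is a multiple of the Lebesgue measure. Thus $\fm_\infty$ is a multiple of $y^{-\kappa}\dd y$. It has no atoms, so $\fm_\infty[0,1]=1$. Every limit point therefore equals $(1-\kappa)y^{-\kappa}\dd y$. \qed

\section{Proofs for a large number of particles}\label{S6}

In this section $\nu_0=\delta_0$. By Lemma~\ref{Lm}, $\E_2D(t)=(G_2*\fm)[0,t]\sim\fm[0,t]$, so we may replace $b_N$ by $(1-\kappa)N\fm[0,T]$. Since $T_N$ is regularly varying with index $1/\beta$, the index of $b_N$ is $1+(1-\kappa)/\beta=d/\beta$. Lemmas \ref{Lq} and \ref{Lm} take the form
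\begin{equation}\label{scaled}
Nq(Tx)\to gx^{-\beta},\qquad\fm_N(\dd x):=Nb_N^{-1}\fm(T\dd x)\to x^{-\kappa}\dd x,
\end{equation}
locally uniformly on $(0,\infty)$ and vaguely on $[0,\infty)$, respectively. Put $D_N(t):=D(Tt)/b_N$, and let $a_NA_N(t)$ be the number of second type deaths by time $Tt$.

\subsection{The macroscopic limit}

The following lemma is a counterpart of the limit theorems for Hawkes processes in \cite{JaR,JuR}.

\begin{lemma}\label{LA}
$A_N\Rightarrow X$ on $[0,\infty]$. Moreover, $(c_1a_N)^{-1}\int_0^{Tt}Z_1(s)\dd s-A_N(t)\to0$ in probability, uniformly in $t$.
\end{lemma}

\proof Let $f$ and $w$ be as in \eqref{Ric}. For the family of a particle dying at time $Tx$, define $w_N(x)$ by
\[
1-w_N(x)/N=\E\exp\Big(-a_N^{-1}\sum f(y/T)\Big),
\]
where the sum is over all second type death times $y$, including the founder's. A first moment estimate and \eqref{ren} show that $0\le w_N\le C$. Also, $w_N$ vanishes to the right of the support of $f$. Expand the identity
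\[
1-w_N(x)/N=e^{-f(x)/a_N}\,\E\prod_k\big(1-w_N(x+\xi_k/T)/N\big)
\]
to second order, using $\E\eta^2<\infty$, and solve the resulting renewal equation. This gives, uniformly in $x$,
\[
w_N(x)=\int(f-\widetilde w_N)(x+z)U_N(\dd z)+o(1),
\]
where $\widetilde w_N(x):=2\sigma^{-2}\,\E\sum_{j<k}w_N(x+\xi_j/T)w_N(x+\xi_k/T)$.

Put $e_N(x):=\sup_{y\ge x}|w_N(y)-w(y)|$. As $w$ is uniformly continuous, $|\widetilde w_N-w^2|\le Ce_N+o(1)$. By \eqref{ren} and \eqref{Ric}, $e_N(x)\le C\int e_N(x+z)U_N(\dd z)+o(1)$. Choose $h>0$ such that $CU_N[0,h]\le1/2$ for large $N$. Then $e_N(x)\le C'e_N(x+h)+o(1)$, and finitely many iterations give $e_N(0)\to0$. Hence
\[
\E e^{-\int f\dd A_N}=\Big(1-N^{-1}\int w_N(y/T)\dd G_2(y)\Big)^N\to e^{-w(0)} .
\]
By \eqref{Lap} and the continuity of $X$, we get $A_N\Rightarrow X$ on bounded intervals.

The variable $a_NA_N(\infty)$ is the first zero of the walk $(S_k)$. Donsker's theorem and Lemma~\ref{Ltotal} show that $A_N(\infty)$ converges in law to $X(\infty)$. Therefore $\lim_{t\to\infty}\lim_N\E(e^{-A_N(t)}-e^{-A_N(\infty)})=0$, which extends the convergence to $[0,\infty]$.

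The sums of the life-lengths in successive clusters are independent and identically distributed with mean $c_1$. By \eqref{zeta} and $N=o(T)$, for each $\ve>0$,
\begin{equation}\label{short}
\P(\text{every cluster lasts less than }\ve T)\to1 .
\end{equation}
On this event $\int_0^{Tt}Z_1(s)\dd s$ lies between the totals for the first $a_NA_N(t-\ve)$ and the first $a_NA_N(t)$ clusters. The law of large numbers gives the second assertion. \qed

\subsection{Conditional means and fluctuations}

\begin{lemma}\label{Lcond}
For $0\le r<r'<\infty$,
\[
\E\big[D_N(r,r']\,\big|\,\cG_r\big]\Rightarrow\int_r^{r'}\Phi(r,s)\dd s,\qquad
\E\big[O_N(r,r']\,\big|\,\cG_r\big]\Rightarrow\int_r^{r'}e^{-gH_\beta(r,s)}\dd s .
\]
The convergence is joint for finitely many pairs $(r,r')$ and with $A_N\Rightarrow X$.
\end{lemma}

\proof Let $Ty_j$ be the death times of the particles pending at time $Tr$, and put $\nu_r^N:=N^{-1}\sum_j\delta_{y_j}$. The total mass $\|\nu_r^N\|$ has mean one, by optional stopping for $(S_k)$.

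\emph{Convergence of the pending particles.} We show that $\nu_r^N\Rightarrow\nu_r$ vaguely on $[r,\infty)$, jointly with $A_N$. For $r=0$ this is clear. Let $r>0$, and let $\varphi$ be continuous with compact support. The initial particles contribute mean mass $\G(Tr)\to0$. The successors of the particles dying in $(T(r-\ve),Tr]$ contribute mean mass
\[
\int_{(T(r-\ve),Tr]}\overline F(Tr-y)\,(G_2*U)(\dd y).
\]
This is the probability that a delayed renewal process has age less than $\ve T$ at time $Tr$. By the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}, it vanishes as $N\to\infty$ and then $\ve\downarrow0$.

A particle dying at time $Tz$, $z\le r-\ve$, adds $\sum_k\varphi(z+\xi_k/T)1_{\{z+\xi_k/T>r\}}$ to $N\int\varphi\,\dd\nu_r^N$. Given the previous steps of the exploration, this term has mean
\[
\G(T)\Big(\int_r^\infty\varphi(y)\beta(y-z)^{-1-\beta}\dd y+o(1)\Big)
\]
and second moment at most $C\,\E(\sum_k1_{\{\xi_k>\ve T\}})^2=o(1)$, uniformly in $z$. The mean number of terms is $O(N^2)$, so the sum of the centered terms is $o(N)$ in mean square. Since $a_N\G(T)=N$, Lemma~\ref{LA} and \eqref{nu} prove the claim.

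\emph{The conditional means.} Let $Tr^*$ be the last moment at which a cluster revealed by time $Tr$ ends, with $r^*=0$ if there is none. The pending families are independent, so
\begin{equation}\label{exact}
\E\big[D_N(r,r']\,\big|\,\cG_r\big]=\frac1N\sum_j\int_{(r,r']}1_{\{s\ge r^*\}}\prod_{i\ne j}\big(1-q(T(s-y_i))\big)\,\fm_N(\dd s-y_j).
\end{equation}
The part $s\le r+\ve$ is at most $\|\nu_r^N\|\fm_N[0,\ve]$, which is negligible as $N\to\infty$ and then $\ve\downarrow0$. We therefore fix $\ve$ and consider $s\in(r+\ve,r']$. By \eqref{short}, we may assume that $r^*\le r+\ve/2$.

Let $\delta<\ve/4$, and let $\psi_\delta$ be continuous and non-decreasing, equal to zero on $(-\infty,\delta/2]$ and to one on $[\delta,\infty)$. We estimate the error made by replacing $q(Tx)$ with $q(Tx)\psi_\delta(x)$ in \eqref{exact}. Condition on all the information in $\cG_r$ except the life-lengths of the pending particles. If $u_i$ are their birth times, these life-lengths are then independent, with law $G_2$ conditioned to exceed $Tr-u_i$. Put $W_i:=1/\G(Tr-u_i)$, where $\G=1$ on the negative half-line. The mean of $\sum_iW_i$ equals the mean number of second type particles revealed by time $Tr$, which is $O(N^2)$.

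As $u_i\le T(r+\ve/2)$, condition \eqref{local} and the bound $q\le C\G$ show that, for large $N$, the conditional mean of $q(T(s-y_i))1_{\{s-y_i\le\delta\}}$ is at most
\[
C_\ve W_i\frac{\G(T)}T\sum_{0\le k\le\delta T}\G(k)\le C_\ve W_i\,\delta^{1-\beta}N^{-2}.
\]
For $i\ne j$ the variables $y_i$ and $y_j$ are conditionally independent. Hence the conditional mean of the error is at most
\[
C_\ve\,\delta^{1-\beta}\,\|\nu_r^N\|\,\fm_N[0,r']\;N^{-2}\sum_iW_i .
\]
The random factors are tight. So the error vanishes in probability as $N\to\infty$ and then $\delta\downarrow0$.

By Skorokhod's representation theorem, assume that $\nu_r^N\to\nu_r$ almost surely. By \eqref{scaled}, the truncated products converge, uniformly in $s$ and $j$, to the continuous function
\[
\exp\Big(-g\int(s-y)^{-\beta}\psi_\delta(s-y)\nu_r(\dd y)\Big).
\]
The measures $\nu_r^N*\fm_N$ converge vaguely to $H_\kappa(r,s)\dd s$. Letting $N\to\infty$, $\delta\downarrow0$ and $\ve\downarrow0$ proves the first assertion.

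The second conditional mean is $\int_r^{r'}1_{\{s\ge r^*\}}\prod_i(1-q(T(s-y_i)))\dd s$. The same truncation and the same limit of the products apply to it. \qed

\begin{lemma}\label{Lvar}
Let $t$ be a multiple of $\delta=2^{-n}$ and $I_k:=(k\delta,(k+1)\delta]$. Then $\E D_N(t)^2=O(1)$ and
\[
\limsup_{N\to\infty}\E\Big(D_N(t)-\sum_{k<t/\delta}\E[D_N(I_k)|\cG_{k\delta}]\Big)^2\le C_t\,\delta^{1-\kappa}.
\]
\end{lemma}

\proof Let $S^*$ be the largest number of pending particles up to time $Tt$. Doob's inequality and Wald's identity give $\|S^*\|_2=O(N)$.

Suppose that an episode begins in $TI_k$ at step $j$ of the exploration. Every later episode beginning in $TI_k$ is begun by one of the $S_j$ pending families, within time $T\delta$ of its foundation. The conditional mean number of these later episodes is therefore at most $S_j\fm[0,T\delta]$. Counting pairs of episodes, we obtain
\begin{equation}\label{pairs}
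\sum_{k<t/\delta}\E D(TI_k)^2\le\E D(Tt)+2\,\fm[0,T\delta]\,\|S^*\|_2\,\|D(Tt)\|_2 .
\end{equation}
Also $\E D(Tt)\le N\fm[0,Tt]=O(b_N)$.

First apply this argument to the single interval $(0,t]$, with the count of episodes stopped at a finite level. Solving the quadratic inequality and removing the stopping gives $\|D(Tt)\|_2=O(b_N)$. Then \eqref{pairs} and Lemma~\ref{Lm} give $\sum_k\E D_N(I_k)^2\le C_t\delta^{1-\kappa}+o(1)$. It remains to use the orthogonality of martingale differences. \qed

\begin{lemma}\label{Ltail}
For every $\ve>0$, $\lim_{t\to\infty}\limsup_{N\to\infty}\P(D_N(t,\infty)>\ve)=0$.
\end{lemma}

\proof We use twice the following form of Lenglart's inequality. If $\Sigma$ is a sum of non-negative adapted terms and $\Sigma'$ is the sum of their conditional means, each given the preceding $\sigma$-field, then $\P(\Sigma>\ve)\le\delta/\ve+\P(\Sigma'>\delta)$.

Let $u$ be uniform on $[0,1]$ and independent of the process, and put $r_k:=t+u+k$, $k\ge0$. Given $u$ and $\cG_{r_k}$, the mean of $D_N(r_k,r_{k+1}]$ is at most $C/N$ times the number of particles which are pending at time $Tr_k$ and die by time $Tr_{k+1}$. Each particle is counted for at most one $k$. Let $\xi$ be the length of time for which a particle is pending. Given the branching process, the probability that this particle is counted is at most $\min(1,\xi/T)$, and it is zero if the particle dies before $Tt$. So it suffices to show that
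\[
\frac1N\sum_{\text{particles dying after }Tt}\min(1,\xi/T)
\]
vanishes in probability as $N\to\infty$ and then $t\to\infty$.

The initial particles contribute at most $\G(Tt)$ in mean. Every other particle in the sum either is revealed after time $Tt/2$ or has $\xi>Tt/2$. We have $\int\min(1,w/T)F(\dd w)\le C\G(T)$. Hence, for large $N$, the conditional means of the contributions of the steps of the exploration add up to at most
\[
CA_N(t/2,\infty)+Ct^{-\beta}A_N(\infty).
\]
Lemma~\ref{LA} completes the proof. \qed

\subsection{Proof of Theorem \ref{T1}}

For $\beta>1/2$ the limit \eqref{Ln} exists by Lemma~\ref{LL}. Let $\beta\le1/2$, so that $g=0$ and $\kappa=1-\beta$. The proofs of Lemmas \ref{Lcond} and \ref{Lvar} remain valid if we count all second type deaths instead of episodes. In this case $\fm$ is replaced by $U$, and the indicator and the product in \eqref{exact} are absent. By \eqref{ren}, the normalization becomes $\beta NU[0,T]\sim a_N\sin(\pi\beta)/\pi$. These two lemmas, Lemma~\ref{LA} and Fatou's lemma give, for dyadic $t$ and large $n$,
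\[
\E\big(\pi X(t)/\sin\pi\beta-L_n(t)\big)^2\le C_t2^{-n(1-\kappa)} .
\]
Thus \eqref{Ln} holds with $L=\pi X/\sin\pi\beta$. By Lemma~\ref{Ltotal}, $L(\infty)$ is a positive stable variable of index $1/2$.

Now let $\beta\in(0,1)$ be arbitrary and $t$ dyadic. By Lemma~\ref{Lcond}, the sum of conditional means in Lemma~\ref{Lvar} converges in distribution to $L_n(t)$, jointly with $A_N$ and for finitely many $t$. Since $L_n(t)\to L(t)$, Lemma~\ref{Lvar} and \cite[Theorem 3.2]{Bi} show that the finite-dimensional distributions of $(A_N,D_N)$ at dyadic points converge to those of $(X,L)$. The processes are non-decreasing and the limits are continuous, so the convergence is functional on bounded intervals. Lemma~\ref{Ltail} implies that $L(\infty)<\infty$ and, together with Lemma~\ref{LA}, proves \eqref{main}.

The means converge because $D_N(t)$ is bounded in mean square. Their limit is $\E L(t)=\int_0^t\Phi(0,s)\dd s$. This follows from \eqref{condL} for $\beta>1/2$, and from $\E X(t)=\int_0^tK(s)\dd s$ for $\beta\le1/2$.

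The increments $O_N(I_k)$ are at most $2^{-n}$. Hence $O_N(t)$ differs from the sum of their conditional means by a variable with second moment at most $t2^{-n}$. By Lemma~\ref{Lcond}, this sum converges to $\int_0^te^{-gH_\beta(s_n,s)}\dd s$, jointly with the preceding limits. For $\beta\le1/2$ the integral equals $t$. For $\beta>1/2$ it converges to $|\cZ\cap(0,t]|$ as $n\to\infty$, by Lemma~\ref{Latom} and the same orthogonality. This proves the assertions about $O_N$.

Finally, let $\beta>1/2$. By Lemma~\ref{Latom}, $\P(V(s)=0)=e^{-gs^{-\beta}}\to1$ as $s\to\infty$. Thus $\E|\cZ\cap[s,s+1]|\to1$, and $|\cZ|>0$ almost surely. Theorem~\ref{T2}(ii) gives $L(\infty)>0$. This completes the proof of Theorem~\ref{T1}.

\begin{thebibliography}{99}

\bibitem{AJ} E. Abi Jaber, Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels. \textit{Bernoulli} \textbf{27} (2021), 1583--1615.

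\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido, Affine Volterra processes. \textit{Ann. Appl. Probab.} \textbf{29} (2019), 3155--3200.

\bibitem{Bi} P. Billingsley, \textit{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BJ} A. Bourdon and T. Jeannin, Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482.

\bibitem{ER} O. El Euch and M. Rosenbaum, The characteristic function of rough Heston models. \textit{Math. Finance} \textbf{29} (2019), 3--38.

\bibitem{Fe} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{FGW} M. Friesen, S. Gerhold and K. Wiedermann, Boundary behaviour of the Volterra square-root process. arXiv:2606.07290.

\bibitem{Ho} J. Hong, On the boundary local time measure of super-Brownian motion. \textit{Electron. J. Probab.} \textbf{25} (2020); arXiv:2001.09137.

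\bibitem{HMP} J. Hong, L. Mytnik and E. Perkins, On the topological boundary of the range of super-Brownian motion. \textit{Ann. Probab.} \textbf{48} (2020), 1168--1201.

\bibitem{Hu} T. Hughes, A boundary local time for one-dimensional super-Brownian motion and applications. \textit{Electron. J. Probab.} \textbf{24} (2019).

\bibitem{JaR} T. Jaisson and M. Rosenbaum, Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. \textit{Ann. Appl. Probab.} \textbf{26} (2016), 2860--2882.

\bibitem{JuR} P. Jusselin and M. Rosenbaum, No-arbitrage implies power-law market impact and rough volatility. \textit{Math. Finance} \textbf{30} (2020), 1309--1336.

\bibitem{MMP} C. Mueller, L. Mytnik and E. Perkins, On the boundary of the support of super-Brownian motion. \textit{Ann. Probab.} \textbf{45} (2017), 3481--3534.

\bibitem{MP} L. Mytnik and E. Perkins, The dimension of the boundary of super-Brownian motion. \textit{Probab. Theory Related Fields} \textbf{174} (2019), 821--885.

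\bibitem{VIT} V. Vatutin, A. Iksanov and V. Topchii, A two-type Bellman--Harris process initiated by a large number of particles. arXiv:1311.1060.

\bibitem{VT} V. A. Vatutin and V. A. Topchii, Critical Bellman--Harris branching processes with long-living particles. \textit{Trudy Mat. Inst. Steklova} \textbf{282} (2013), 257--287.

\bibitem{Zi} G. \v Zitkovi\'c, A superprocess-based approach to rough CIR processes and Feller random measures. arXiv:2610.05675.

\end{thebibliography}

\end{document}
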